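\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{The resistance exponent of critical long-range percolation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join neighbouring integers by an edge, and independently join each pair at distance $k\geq 2$ with probability about $\beta/k^2$. The effective resistance across $n$ consecutive vertices is known to grow like $n^{\delta}$ for an exponent $\delta=\delta(\beta)$. We determine the behaviour of this exponent at both ends of its range: $\delta(\beta)\sim 2/(\pi^2\beta)$ as $\beta\to\infty$, and $\delta(\beta)=1-\beta+(\pi^2/3-3)\beta^2+o(\beta^2)$ as $\beta\to0$. This gives the corresponding asymptotics for the spectral dimension. We also show that $\delta(\beta)$ strictly exceeds the cut point exponent $1-\beta$ for every $0<\beta<1$.
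\end{abstract}

\section{Introduction}

Long-range percolation on the line is scale invariant when the probability of an edge decays like the inverse square of its length. Benjamini and Berger \cite{BB} began the study of graph distances in this model, and Berger \cite{Berger} studied its recurrence. At the inverse square law both distances and resistances grow like powers, and the exponents depend on the constant in the connection probabilities. No formula is known for either exponent.

We use the standard, exactly self-similar, version of the model.

\begin{defn}
Let $\beta>0$. The random graph $G$ on $\Z$ contains every edge $\{x,x+1\}$ and, independently, each edge $\{x,x+k\}$ with $k\geq2$ with probability
\[
p_k=1-\exp\Big(-\beta\int_0^1\!\!\int_k^{k+1}\frac{dv\,du}{(v-u)^2}\Big)=1-(1-k^{-2})^{\beta}.
\]
Each edge has unit conductance. For an interval $I$ we write $R_I$ for the effective resistance between the ends of $I$ in the subgraph induced on $I$.
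\end{defn}

The following theorem is due to Ding, Fan and Huang \cite{DFH1,DFH2}. The existence of the exponent in the form stated here is also a case of a general theorem of B\"aumler and Hutchcroft \cite{BH}.

\begin{thm}\label{exist}
For each $\beta>0$ there is a number $\delta(\beta)\in(0,1)$ such that $\E R_{[0,n]}=n^{\delta(\beta)+o(1)}$ as $n\to\infty$.
\end{thm}

This exponent governs simple random walk on $G$. Fan and Huang \cite{FH} showed that the spectral dimension, both quenched and annealed, is
\begin{equation}\label{ds}
d_s(\beta)=\frac{2}{1+\delta(\beta)}.
\end{equation}

More is known about the exponent $\theta(\beta)$ of the graph distance, constructed by Ding and Sly \cite{DS}. B\"aumler \cite{B1,B2} proved that $\theta(\beta)$ has order $1/\log\beta$ as $\beta\to\infty$ and that $\theta(\beta)=1-\beta+o(\beta)$ as $\beta\to0$. Resistance is at most distance. In the other direction, for $\beta<1$ the graph induced on $[0,n]$ has on average about $n^{1-\beta}$ cut points and cut edges. Hence
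\[
1-\beta\leq\delta(\beta)\leq\theta(\beta).
\]
For large $\beta$ these results give only $0<\delta(\beta)\leq C/\log\beta$, and they leave open whether $\delta(\beta)=1-\beta$ for small $\beta$. See \cite{BH} for a recent survey, where the question of equality between the resistance and cut point exponents is raised for the planar Brownian trace.

\begin{prob}\label{problem}
How does $\delta(\beta)$ decay as $\beta\to\infty$? Can it equal the cut point exponent, and if not, how large is the difference as $\beta\to0$?
\end{prob}

We answer these questions, with the exact constant in both limits. In particular, for large $\beta$ the resistance exponent is of much smaller order than the distance exponent.

\section{Main results}

Our first result concerns dense graphs.

\begin{thm}\label{large}
The resistance exponent satisfies
\[
\lim_{\beta\to\infty}\beta\,\delta(\beta)=\frac{2}{\pi^2}.
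\]
\end{thm}

The constant has a simple interpretation. In the deterministic network with conductances $\beta/k^2$, the resistance between two points increases by $2/(\pi^2\beta)$ per unit of logarithmic distance. In the random graph, the current through a long edge must first be collected at one end and then dispersed at the other. So each long edge acts as a resistor whose value is the resistance accumulated at smaller scales, and the additive growth becomes multiplicative.

For sparse graphs we identify the first term that is not explained by cut points.

\begin{thm}\label{small}
As $\beta\to0$,
\[
\delta(\beta)=1-\beta+\Big(\frac{\pi^2}{3}-3\Big)\beta^2+o(\beta^2).
\]
\end{thm}

Substituting in (\ref{ds}) gives the behaviour of the random walk.

\begin{cor}
The spectral dimension satisfies
\begin{align*}
d_s(\beta)&=2-\frac{4}{\pi^2\beta}+o(1/\beta) &&\text{as }\beta\to\infty,\\
d_s(\beta)&=1+\frac\beta2+\Big(\frac74-\frac{\pi^2}{6}\Big)\beta^2+o(\beta^2) &&\text{as }\beta\to0.
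\end{align*}
\end{cor}

Since $\pi^2/3>3$, Theorem \ref{small} shows that $\delta(\beta)>1-\beta$ for small $\beta$. A separate argument shows that this holds throughout the range in which cut points are abundant.

\begin{thm}\label{strict}
For every $0<\beta<1$ we have $\delta(\beta)>1-\beta$.
\end{thm}

\section{Proofs}

We write $G_L$ for the subgraph of $G$ formed by the edges of length at most $L$. An edge $\{x,y\}$ \emph{covers} $z$ if $x<z<y$, and a \emph{cut point} of a graph is a vertex covered by none of its edges. We often use that $p_k\leq\beta/(k^2-1)$, that $k^2p_k\to\beta$, and that $\sum_{k>m}p_k\leq\beta/m$ for integers $m\geq1$.

We use the standard theory of electrical networks, see \cite{LP}. The energy of a function is $\En(f)=\sum(f(x)-f(y))^2$, summed over edges, and $\En_L(f)$ is its energy in $G_L$. For a signed measure $\sigma$ of total mass zero on a finite connected network, let $\|\sigma\|^2$ be the least energy of a flow with divergence $\sigma$. This is a Hilbert norm, and the effective resistance $R(x,y)=\|\one_y-\one_x\|^2$ is a metric. The inner product $\langle\one_y-\one_x,\one_b-\one_a\rangle$ is the voltage between $y$ and $x$ produced by a unit current from $b$ to $a$. By symmetry and the maximum principle,
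\begin{equation}\label{volt}
|\langle\one_y-\one_x,\one_b-\one_a\rangle|\leq R(x,y).
\end{equation}
Adding a unit edge $\{x,y\}$ changes the inner product $\langle\sigma,\sigma'\rangle$ to
\begin{equation}\label{rank}
\langle\sigma,\sigma'\rangle-\frac{\langle\sigma,\tau\rangle\langle\tau,\sigma'\rangle}{1+\|\tau\|^2},\qquad\text{where }\tau=\one_y-\one_x.
\end{equation}

\medskip

We begin with the upper bound in Theorem \ref{large}. As in \cite{DS,B1,DFH2} we group the vertices into blocks. The first lemma concerns the deterministic network that the blocks form when $\beta$ is large.

\begin{lma}\label{det}
Give each pair $i\neq j$ in $\{0,\dots,M-1\}$ the conductance $w(i,j)=(|i-j|+1)^{-2}$, and let $\mu$ be the uniform probability measure. Then
\[
q_M:=\frac1M\sum_i\|\one_i-\mu\|^2\leq\big(\pi^{-2}+o(1)\big)\log M\qquad\text{as }M\to\infty.
\]
\end{lma}

\begin{proof}
Let $\tilde w(i,j)$ be the sum of $(|i-j'|+1)^{-2}$ over all integers $j'$ congruent to $j$ or $-1-j$ modulo $2M$. The Laplacian of $\tilde w$ has the non-constant orthonormal eigenfunctions and eigenvalues
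\[
\varphi_k(i)=\sqrt{2/M}\cos\frac{\pi k(i+\frac12)}{M},\qquad\lambda_k=\psi(\pi k/M),\qquad 1\leq k<M,
\]
where $\psi(t)=2\sum_{m\geq1}(1-\cos mt)/(m+1)^2$. We have $\psi(t)\sim\pi t$ as $t\to0$, and $\psi(t)\geq ct$ on $(0,\pi]$.

Put $d_i=\min\{i+1,M-i\}$ and $s_{ij}=\max\{d_i+d_j,|i-j|+1\}$. Each of the above $j'\neq j$ has $|i-j'|+1\geq s_{ij}$, so $\tilde w(i,j)-w(i,j)\leq Cs_{ij}^{-2}$, and in particular $\tilde w\leq Cw$. Let $B$ be the energy form with conductances $\tilde w-w$. At most $4s^2$ pairs have $s_{ij}\leq s$, so
\[
B(\varphi_k)\leq\frac CM\sum_{i,j}s_{ij}^{-2}\min\{1,(ks_{ij}/M)^2\}\leq\frac{C(1+\log k)}{M}.
\]
The $\tilde w$-current with divergence $\one_i-\mu$ has potential $h_i=\sum_k\varphi_k(i)\varphi_k/\lambda_k$. Use the same flow in the network $w$. Since $\tilde w^2/w\leq\tilde w+C(\tilde w-w)$, its energy increases by at most $CB(h_i)$. Averaging over $i$,
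\[
q_M\leq\frac1M\sum_k\frac1{\lambda_k}+\frac CM\sum_k\frac{B(\varphi_k)}{\lambda_k^2}\leq\big(\pi^{-2}+o(1)\big)\log M+O(1).\qedhere
\]
\end{proof}

\begin{lma}\label{upper}
We have $\limsup_{\beta\to\infty}\beta\,\delta(\beta)\leq2/\pi^2$.
\end{lma}

\begin{proof}
In the graph induced on $\{0,\dots,n-1\}$, with uniform measure $\mu$, let $a(n)$ be the average and $b(n)$ the maximum over $x$ of $\E\|\one_x-\mu\|^2$. Then $\E R_{[0,n-1]}\leq4b(n)$.

Fix $M\geq2$ and divide $\{0,\dots,Mn-1\}$ into $M$ blocks of $n$ vertices, with uniform measures $\mu_j$. Since $p_k\geq1-e^{-\beta/k^2}$, we may construct $G$ so that it contains $N_{ij}$ pairs chosen independently and uniformly from the product of blocks $i$ and $j$, possibly with repetition. Here the $N_{ij}$ are independent Poisson variables of mean $\beta w(i,j)$, and all these choices are independent of the graphs inside the blocks. Let $\Omega$ be the event that $N_{j,j+1}\geq1$ for all $j$, so $\Prob(\Omega^c)\leq Me^{-\beta/4}$.

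Let $x$ lie in block $i$. On $\Omega$, consider the multigraph on the blocks with edge multiplicities $N_{jk}$. Let $(\vartheta_e)$ be the current with divergence $\one_{j=i}-1/M$ at block $j$, and let $Q_i=\sum_e\vartheta_e^2$. Note that
\begin{equation}\label{Q}
Q_i\leq\sum_j1/N_{j,j+1}\leq M.
\end{equation}
Send these currents along the chosen pairs. The total current between two blocks is at most $1$, so this costs energy at most $M^2$. To obtain divergence $\one_x-\mu$, it remains to add in each block $j$ a flow with divergence
\[
\one_{j=i}(\one_x-\mu_j)-\sum_{e}\vartheta_e(\one_{z_e}-\mu_j).
\]
The sum is over chosen pairs $e$ with an end $z_e$ in block $j$, oriented outwards. Given the $N_{jk}$ and the graphs inside the blocks, the vectors $\one_{z_e}-\mu_j$ are independent with mean zero, so the cross terms in the energy have mean zero. Each pair has two ends. Thus, given the $N_{jk}$, the expected energy inside the blocks is $\E\|\one_x-\mu_i\|^2+2a(n)Q_i$, the norm being that of block $i$.

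On $\Omega^c$ we connect successive measures $\mu_j$ through the nearest-neighbour edges between blocks. The triangle inequality bounds the conditional expected energy by $C_M(b(n)+1)$.

Put $q=M^{-1}\sum_i\E[Q_i;\Omega]$ and $\epsilon=MC_Me^{-\beta/4}$, and take $\beta$ large enough that $\epsilon\leq1$. We have shown that
\begin{align*}
a(Mn)&\leq(1+2q)a(n)+\epsilon b(n)+M^2+1,\\
b(Mn)&\leq2Ma(n)+(1+\epsilon)b(n)+M^2+1.
\end{align*}
Hence, apart from an additive constant, $a+\sqrt\epsilon\,b$ grows by a factor of at most $1+2q+2M\sqrt\epsilon$ at each step, and
\[
\delta(\beta)\log M\leq2q+2M\sqrt\epsilon.
\]
As $\beta\to\infty$ we have $N_{jk}/\beta\to w(j,k)$ in probability, and $\beta Q_i\one_\Omega$ is bounded in $L^2$ by (\ref{Q}). So $\beta q\to q_M$, giving $\limsup\beta\,\delta(\beta)\leq2q_M/\log M$. Now let $M\to\infty$ and apply Lemma \ref{det}.
\end{proof}

For the lower bound we construct functions of small energy. The induction involves two quantities, defined for integers $n\geq1$:
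\begin{align*}
K(n)&=\E\min\{\En(u):u(0)=1,\ u(x)=0\text{ for }|x|\geq n\},\\
\Gamma(n)&=\E\min\{\En_{n/4}(f):f(x)=0\text{ for }x\leq0,\ f(x)=1\text{ for }x\geq n\}.
\end{align*}
Both are finite, and the minimisers take values in $[0,1]$. Fix $0<\alpha<2/\pi^2$ and put $s=\alpha/\beta$. We will prove that for large $\beta$ there is $A\geq2$ such that, for all $n$,
\begin{equation}\label{hyp}
K(n)\leq An^{-s}\qquad\text{and}\qquad\Gamma(n)\leq\beta^2An^{-s}.
\end{equation}
Until the end of the proof of Theorem \ref{large}, the symbols $O$ and $o$ refer to $\beta\to\infty$. They are uniform in $A\geq2$ and in all integers $L$ above a threshold depending only on $\beta$.

Suppose that (\ref{hyp}) holds for $n\leq L$, and put $L_0=\lfloor L/\beta^3\rfloor$. We work in $G_m$ for some $m\in[L,\infty]$, where $G_\infty=G$. Call an edge \emph{marked} if its length exceeds $L_0$, and \emph{long} if its length exceeds $L/4$.

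Let $x$ be an end of a long edge $e$. Let $\ell(x,e)$ be the smaller of $L_0$ and the distance from $x$ to the nearest end of a marked edge other than $e$. If $\ell(x,e)\geq1$, let $u_{x,e}$ minimise $\En_{L_0}$ among functions that equal $1$ at $x$ and vanish at distance at least $\ell(x,e)$ from $x$. Otherwise put $u_{x,e}=0$. In either case $u_{x,e}$ vanishes at the ends of all other marked edges. Call $(x,e)$ \emph{crowded} if another long edge has an end within $3L_0$ of $x$. We make the same definitions at the origin with no edge excluded, and write $\ell(0)$ and $u_0$.

Let $\ell^*=\max\{\ell,1\}$, where $\ell$ is either $\ell(0)$, or $\ell(x,e)$ conditioned on the presence of $e$. A union bound gives $\Prob(\ell^*\leq t)\leq6\beta t/L_0$ for all $t>0$, so $\E(\ell^*)^{-\sigma}\leq(6\beta/L_0)^\sigma/(1-\sigma)$ for $0<\sigma<1$. Crowding has probability $O(\beta^{-2})$. Taking $\sigma=s$, and then $\sigma=2s$ with the Cauchy--Schwarz inequality, we obtain
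\begin{equation}\label{radius}
\E(\ell^*)^{-s}\leq\Big(1+O\Big(\frac{\log\beta}{\beta}\Big)\Big)L^{-s},\qquad
\E[(\ell^*)^{-s};\text{crowded}]=O(\beta^{-1})L^{-s}.
\end{equation}
Moreover, given the marked edges, the expected $\En_{L_0}$-energy of the corresponding function $u$ is at most $A(\ell^*)^{-s}$, by (\ref{hyp}).

The next lemma turns a deterministic profile into a random function whose increments along long edges have been removed.

\begin{lma}\label{relax}
Let $h:\mathbb R\to[0,1]$ be monotone between consecutive integers and constant near each of $\pm\infty$, and put $\mathcal D=\sum_i(h(i+1)-h(i))^2$. For each possible long edge $e=\{x,y\}$ of $G_m$ fix numbers $t_{x,e},t_{y,e}\geq0$ with sum $1$, and put
\[
S=\sum_{e=\{x,y\}}p_{|x-y|}\,(t_{x,e}^2+t_{y,e}^2)\,\big(h(x/L)-h(y/L)\big)^2.
\]
There is a random function $f$, with values between $h(i)$ and $h(i+1)$ on each interval $[iL,(i+1)L]$, such that
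\[
g=f-\sum_{(x,e)}a_{x,e}u_{x,e},\qquad a_{x,e}=t_{x,e}(f(x)-f(y)),
\]
summed over the ends of the long edges $e=\{x,y\}$ that are present, satisfies
\[
\E\En_m(g)\leq(1+o(1))AL^{-s}\big(\sqrt S+O(\beta\sqrt{\mathcal D})\big)^2.
\]
\end{lma}

\begin{proof}
Let $f_i$ be the minimiser in the definition of $\Gamma(L)$ for the interval $[iL,(i+1)L]$, and let $f=h(-\infty)+\sum_i(h(i+1)-h(i))f_i$. At most two of the $f_i$ vary along any edge of $G_{L/4}$, so
\begin{equation}\label{fen}
\E\En_{L/4}(f)\leq2\Gamma(L)\mathcal D\leq2\beta^2AL^{-s}\mathcal D.
\end{equation}
Along a long edge $e=\{x,y\}$ we have
\[
g(x)-g(y)=a_{x,e}\one_{\ell(x,e)=0}-a_{y,e}\one_{\ell(y,e)=0},
\]
and $g=f$ at the ends of the other marked edges. Each vertex lies in the support of at most two of the $u_{x,e}$, so at most four of them vary along any edge of $G_{L_0}$. If $(x,e)$ is not crowded, then no other one varies along an edge of $G_{L_0}$ on which $u_{x,e}$ varies. Consequently $\En_m(g)^{1/2}\leq\En_{L/4}(f)^{1/2}+X^{1/2}$, where
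\[
X=\sum_{(x,e)}a_{x,e}^2\Big((1+3\cdot\one_{\text{crowded}})\En_{L_0}(u_{x,e})+2\cdot\one_{\ell(x,e)=0}\Big).
\]

Put $\omega(x)=|h(i+1)-h(i)|$ for $iL\leq x<(i+1)L$. We have the deterministic bound
\[
|a_{x,e}|\leq t_{x,e}\big(|h(x/L)-h(y/L)|+\omega(x)+\omega(y)\big),
\]
and the sum of $p_{|x-y|}(\omega(x)+\omega(y))^2$ over possible long edges is $O(\beta\mathcal D)$. Now condition on the presence of each $e$ in turn. By (\ref{radius}) and $A\geq2$,
\[
\E X\leq(1+o(1))AL^{-s}\big(\sqrt S+O(\sqrt{\beta\mathcal D})\big)^2.
\]
Together with (\ref{fen}) and Minkowski's inequality, this proves the lemma.
\end{proof}

We apply this lemma with a ratio between scales that is large enough to absorb the errors in (\ref{radius}).

\begin{proof}[Proof of Theorem \ref{large}]
Put $M=\lceil e^{\sqrt\beta}\rceil$. Take $n_0$ large, depending on $\beta$, and choose $A\geq2$ so that (\ref{hyp}) holds for $n\leq n_0$. Let $n>n_0$, assume (\ref{hyp}) for all smaller integers, and put $L=\lfloor n/(3M)\rfloor$. Note that $(n/L)^s=1+o(1)$.

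To estimate $\Gamma(n)$, apply Lemma \ref{relax} with $m=n/4$ and all $t_{x,e}=\frac12$, and with $h$ rising linearly from $0$ to $1$ on $[M,2M]$. Then $\mathcal D=1/M$ and
\[
S\leq\sum_{2\leq k\leq n/4}p_k\,(ML+k)\Big(\frac{k}{ML}\Big)^2=O(\beta).
\]
The corrections are centred in $[ML-n/4,\,2ML+n/4]$, so $g$ is admissible for $\Gamma(n)$. Thus $\Gamma(n)\leq O(\beta)AL^{-s}\leq\beta^2An^{-s}$.

To estimate $K(n)$, take $m=\infty$, $T=\lceil\beta^2\rceil$ and $\Lambda=\log(M/T)\sim\sqrt\beta$. Let $h(t)$ equal $1$ for $|t|\leq T$, equal $\Lambda^{-1}\log(M/|t|)$ for $T\leq|t|\leq M$, and vanish otherwise. Then $\mathcal D\leq\int(h')^2\leq2/(T\Lambda^2)$. Writing $h(t)=\phi(\log|t|)$, we have $\int(\phi(\sigma+z)-\phi(\sigma))^2d\sigma\leq z^2/\Lambda$. Separating pairs of equal and opposite sign,
\begin{align*}
\iint_{t<t'}\frac{(h(t)-h(t'))^2}{(t-t')^2}\,dt\,dt'
&\leq\frac1\Lambda\int_{-\infty}^\infty\Big(\frac{z^2}{4\sinh^2(z/2)}+\frac{z^2}{4\cosh^2(z/2)}\Big)dz\\
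&=\frac1\Lambda\Big(\frac{2\pi^2}{3}+\frac{\pi^2}{3}\Big)=\frac{\pi^2}{\Lambda}.
\end{align*}
Pairs with one point outside $[-2M,2M]$ contribute at most $(2/M)\int h^2\leq8/\Lambda^2$ to this integral.

If exactly one end $y$ of $e=\{x,y\}$ lies outside $[-2ML,2ML]$, take $t_{x,e}=1$ and $t_{y,e}=0$. Otherwise take both to be $\frac12$. This ensures that $g(x)=0$ for $|x|\geq n$. Comparing $S$ with the above integral for large $L$ gives $S\leq(1+o(1))\pi^2\beta/(2\Lambda)$. So, by Lemma \ref{relax},
\[
\E\En(g)\leq(1+o(1))\frac{AL^{-s}}{\tau},\qquad\text{where }\tau=\frac{2\Lambda}{\pi^2\beta}.
\]

We now choose a test function for $K(n)$. If $\ell(0)=0$ we use $\one_0$. This case contributes at most $C_\beta/L$, which is at most $\beta^{-1}AL^{-s}$ for large $L$. If $\ell(0)\geq1$ and the origin is crowded we use $u_0$, which contributes $O(\beta^{-1})AL^{-s}$ by (\ref{radius}). In the remaining case $g=1$ on $[-2L_0,2L_0]$, so $u_0$ and $g$ vary along disjoint sets of edges, and we use $(1-\tau)u_0+\tau g$. Since $\tau$ has order $\beta^{-1/2}$,
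\[
K(n)\leq AL^{-s}\Big((1-\tau)^2+(1+o(1))\tau+O\Big(\frac{\log\beta}{\beta}\Big)\Big)=AL^{-s}\big(1-(1+o(1))\tau\big).
\]
On the other hand $(L/n)^s=1-(1+o(1))\alpha\Lambda/\beta$. As $\alpha<2/\pi^2$, it follows that $K(n)\leq An^{-s}$ when $\beta$ is large. This completes the induction.

By Rayleigh monotonicity and Jensen's inequality, $\E R_{[0,n]}\geq1/K(n)\geq n^s/A$. Hence $\delta(\beta)\geq\alpha/\beta$ for all large $\beta$. Since $\alpha<2/\pi^2$ was arbitrary, the theorem follows from Lemma \ref{upper}.
\end{proof}

We turn to small $\beta$. Russo's formula was used in \cite{B2} to find the first-order behaviour of the distance exponent. Here we add the edges in order of length and work in a stationary graph, where the first-order term can be computed exactly.

For $L\geq2$ and $0\leq p\leq p_L$, let $H$ consist of $G_{L-1}$ together with each edge of length $L$, independently with probability $p$. This graph has cut points, and the distance from any vertex to the next one on either side has an exponential tail. Define
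\[
V(x,y)=\langle\one_y-\one_x,\one_b-\one_a\rangle,
\]
where $a$ and $b$ are any cut points with $a\leq x,y\leq b$. This does not depend on $a$ and $b$. It is additive and stationary, so
\begin{equation}\label{mean}
\E V(x,y)=(y-x)\rho_H
\end{equation}
for a constant $\rho_H$. By splitting at cut points, $\rho_H$ is also the limit of $n^{-1}$ times the expected end-to-end resistance of $H$ restricted to $[0,n]$. We write $\rho_L$ for $\rho_{G_L}$, with $\rho_1=1$. Then $\rho_L\leq\rho_H\leq\rho_{L-1}$.

Let $H^\circ$ be $H$ with the edge $\{0,L\}$ deleted, and put
\[
\Delta=\frac{V(0,L)^2}{1+R(0,L)},\qquad\text{computed in }H^\circ.
\]
We claim that
\begin{equation}\label{russo}
\rho_{L-1}-\rho_L=\int_0^{p_L}\E\Delta\,dp.
\end{equation}
Indeed, the derivative in $p$ of the expected resistance on $[0,n]$ is minus the sum of the expected decreases caused by the edges $\{x,x+L\}$. Each decrease is at most $L$. By (\ref{rank}) it equals the translate of $\Delta$ whenever $H$ has cut points in both $[0,x]$ and $[x+L,n]$. Integrating in $p$, dividing by $n$ and letting $n\to\infty$ gives (\ref{russo}).

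To evaluate $\E\Delta$ we need to know that, on any one scale, $H$ is electrically close to a line. Let $D_I$ be the diameter of the graph induced by $G$ on $I$, in its own resistance metric. Put $r(n)=\E R_{[0,n]}$ and $d(n)=\max_{k\leq n}(\E D_{[0,k]}^2)^{1/2}$.

\begin{lma}\label{line}
There is an absolute constant $C$ such that, for all small $\beta$ and all $\ell\leq L$,
\begin{equation}\label{apriori}
L\rho_L\leq r(L)\leq d(L)\leq CL\rho_L,\qquad\rho_\ell\leq C(L/\ell)^{1/2}\rho_L.
\end{equation}
Moreover, given $\eta>0$, if $\beta$ is small enough and $L$ is large enough, then in $H$
\begin{equation}\label{conc}
\E|R(x,y)-(y-x)\rho_L|+\E|V(x,y)-(y-x)\rho_L|\leq\eta L\rho_L
\end{equation}
whenever $0\leq y-x\leq2L$ and $0\leq p\leq p_L$.
\end{lma}

\begin{proof}
Deleting the edges that cover multiples of $L$ shows that $L\rho_L\leq r(L)$. Let $M\geq10^4$ be an integer, let $\beta\leq M^{-3}/8$, and write $r_k=r(M^k)$ and $d_k=d(M^k)$.

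Cut an interval of length at most $M^{k+1}$ into blocks of length $M^k$ and a remainder, adjacent blocks sharing an endpoint. Its diameter is at most the sum of the $R_I$ over complete blocks plus twice the largest $D_I$. The blocks are independent, so
\begin{equation}\label{dup}
d_{k+1}\leq Mr_k+3\sqrt M\,d_k.
\end{equation}

For $k\geq1$, call a block $I$ of length $M^k$ \emph{clean} if no edge of length in $(M^{k-1},M^{k+1}]$ overlaps its interior. This fails with probability at most $2\beta M^2$. Let $I'$ and $I''$ be the first and last subintervals of $I$ of length $M^{k-1}$, and let $B_I$ be the resistance between the sets $I'$ and $I''$ within $I$. A unit flow across $G_{M^{k+1}}$ has energy at least $B_I$ in each clean block, so $M^k\rho_{M^{k+1}}\geq\E[B_I;\text{clean}]$. The optimal flow from $I'$ to $I''$ starts and ends in probability measures on these sets. Joining those measures to the ends of $I$ gives $R_I^{1/2}\leq B_I^{1/2}+D_{I'}^{1/2}+D_{I''}^{1/2}$. Therefore
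\begin{equation}\label{rlow}
\big(M^k\rho_{M^{k+1}}\big)^{1/2}\geq\big(r_k-\sqrt{2\beta}\,Md_k\big)_+^{1/2}-2d_{k-1}^{1/2}.
\end{equation}

We show by induction that $d_k\leq2r_k$ and $d_{k-1}\leq4r_k/M$ for $k\geq1$. This holds for $k=1$, since $d_0=1$, $d_1\leq M$ and $r_1\geq M(1-\beta M)$. If it holds for $k$, then (\ref{dup}) and (\ref{rlow}) give
\begin{equation}\label{chain}
\Big(1-\frac{10}{\sqrt M}\Big)Mr_k\leq M^{k+1}\rho_{M^{k+1}}\leq r_{k+1}\leq d_{k+1}\leq\Big(1+\frac6{\sqrt M}\Big)Mr_k,
\end{equation}
so it holds for $k+1$. In particular $\rho_{M^{k+1}}\geq(1-10/\sqrt M)\rho_{M^k}$ for $k\geq1$. Counting cut edges gives $\rho_M\geq1-\beta M$. Now (\ref{apriori}) follows by taking $M=10^4$ and using the monotonicity of $\rho$ and $d$.

For (\ref{conc}), take $M$ large and choose $\ell=M^k$ with $M\leq L/\ell<M^2$. By (\ref{chain}), both $r(\ell)/\ell$ and $\rho_H$ equal $(1+O(M^{-1/2}))\rho_L$. Cut $[x,y]$ into blocks of length $\ell$ and a remainder, and let $Z$ be the sum of their end-to-end resistances. By independence and $d(\ell)\leq2r(\ell)$,
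\[
\E|Z-(y-x)\rho_L|=O(M^{-1/2})L\rho_L.
\]
But $V(x,y)\leq R(x,y)\leq Z$ by (\ref{volt}), and $\E Z-\E V(x,y)=O(M^{-1/2})L\rho_L$ by (\ref{mean}). This proves (\ref{conc}).
\end{proof}

The next lemma shows that the second-order term comes from pairs of crossing edges. We put $\kappa=\pi^2/3-3$.

\begin{lma}\label{second}
As $\beta\to0$,
\[
\limsup_{L\to\infty}\ \sup_{0\leq p\leq p_L}\Big|\frac{\E\Delta}{L\rho_L}-1+\kappa\beta\Big|=o(\beta).
\]
\end{lma}

\begin{proof}
We work in $H^\circ$ and write $V=V(0,L)$, $R=R(0,L)$ and $F=V-\Delta$. By (\ref{volt}),
\begin{equation}\label{Fbd}
|F|\leq1+R-V,\qquad|F|\leq2R\leq2(1+R_{[0,L-1]}).
\end{equation}
By (\ref{apriori}) we have $L\rho_L\to\infty$ and $\E\Delta\leq\E R\leq CL\rho_L$, so (\ref{russo}) gives $\rho_{L-1}/\rho_L\to1$. The graph $H^\circ$ has the law of $H$ conditioned on an event of probability $1-p$. Since $|V(0,L)|\leq L$ in any case, (\ref{mean}) gives $\E V=L\rho_H+O(pL)$. Thus $\E V/(L\rho_L)\to1$ as $L\to\infty$, and it remains to estimate $\E F$.

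Fix $\epsilon\in(0,1)$, and let $N$ be the number of edges of length greater than $\epsilon L$ that cover $0$ or $L$. No edge covers both, and $\E N\leq C_\epsilon\beta$. We consider three cases.

\medskip\noindent
Case 1: $N=0$. Let $\lambda$ be the length of the longest edge covering $L$, with $\lambda=1$ if there is none, and put $J=[L,L+\lambda-1]$. Define $J'$ symmetrically to the left of $0$. Let $u$ be the potential of the unit current from $L$ to $0$, so that $R=u(L)-u(0)$ and $V=u(+\infty)-u(-\infty)$. Every path from the far right to $\{0,L\}$ meets $J$. So the maximum principle and (\ref{volt}) give $u(+\infty)\geq\min_Ju\geq u(L)-D_J$. The same argument applies on the left, and hence
\[
R-V\leq D_J+D_{J'}.
\]
The variable $\lambda$ is independent of the graph induced on $[L,\infty)$. By (\ref{Fbd}) and (\ref{apriori}),
\[
\E[|F|;N=0]\leq1+2\sum_{2\leq k\leq\epsilon L}kp_k\,d(k)\leq1+C\beta\sqrt\epsilon\,L\rho_L.
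\]

\medskip\noindent
Case 2: $N\geq2$. Since $N$ is independent of $R_{[0,L-1]}$, (\ref{Fbd}) gives
\[
\E[|F|;N\geq2]\leq C_\epsilon\beta^2L\rho_L.
\]

\medskip\noindent
Case 3: $N=1$. Writing $p(e)$ for the probability of $e$, we have
\[
\E[F;N=1]=\sum_e\frac{p(e)}{1-p(e)}\,\E[F(H^\circ+e);N=0],
\]
summed over the possible edges counted by $N$. By symmetry it suffices to consider
\[
e=\{(1-b)L,(1+c)L\},\qquad b,c>0,\quad\epsilon<b+c\leq1.
\]
Put $a=1-b$. By (\ref{rank}) and polarisation, the values of $V$ and $R$ in $H^\circ+e$ are determined by the voltages and resistances in $H^\circ$ between $0$, $L$ and the ends of $e$. Divide all these by $L\rho_L$, and let $L\to\infty$ and then $\beta\to0$. By (\ref{conc}), the new values of $V$ and $R$ differ from
\[
a+b-\frac{b(b+c)}{b+c}=a\qquad\text{and}\qquad a+b-\frac{b^2}{b+c}=a+\frac{bc}{b+c}
\]
by amounts tending to zero in probability. This is uniform in $e$ and $p$, because $b+c>\epsilon$. The function $V^2/R$ is uniformly continuous on $\{|V|\leq R\}$. So $F(H^\circ+e)/(L\rho_L)$ is approximated in the same sense by
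\[
a-\frac{a^2}{a+bc/(b+c)}=\Big(\frac1a+\frac1b+\frac1c\Big)^{-1}.
\]
The approximation also holds in $L^1$, since (\ref{Fbd}) and (\ref{apriori}) provide a bound in $L^2$. Finally $\Prob(N=0)\to1$. Summing over $e$, we find that $\E[F;N=1]/(\beta L\rho_L)$ tends to
\[
\kappa_\epsilon=2\iint_{b,c>0,\ \epsilon<b+c<1}\Big(\frac1{1-b}+\frac1b+\frac1c\Big)^{-1}\frac{db\,dc}{(b+c)^2}.
\]

\medskip
Substituting $u=b$ and $v=b/(b+c)$, and using the symmetry of the resulting integrand,
\[
\lim_{\epsilon\to0}\kappa_\epsilon=\int_0^1\!\!\int_0^1\frac{(1-u)(1-v)}{1-uv}\,du\,dv=\sum_{n\geq1}\frac1{n^2(n+1)^2}=\kappa.
\]
The lemma follows by adding the three cases and letting $L\to\infty$, then $\beta\to0$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By (\ref{russo}), Lemma \ref{second} and $L^2p_L\to\beta$,
\[
\limsup_{L\to\infty}\Big|L\log\frac{\rho_{L-1}}{\rho_L}-\beta+\kappa\beta^2\Big|=o(\beta^2).
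\]
By Theorem \ref{exist} and (\ref{apriori}), $\rho_L=L^{\delta(\beta)-1+o(1)}$. Summing $\log(\rho_{L-1}/\rho_L)$ over $L$ gives $1-\delta(\beta)=\beta-\kappa\beta^2+o(\beta^2)$.
\end{proof}

Finally, fix $0<\beta<1$; constants may now depend on $\beta$. We use the renewal structure of cut points, which is the discrete form of the classical description of random cutouts in \cite{FFS}.

In the graph induced on $[0,\infty)$, the vertex $i$ is a cut point with probability $(i+1)^{-\beta}$. The cut points up to $i$ are determined by the edges with left end less than $i$, so they are independent of the graph induced on $[i,\infty)$. Since $\sum(i+1)^{-\beta}=\infty$, the cut points divide the graph into an infinite sequence of independent, identically distributed \emph{beads}. Let $T_j$ and $W_j$ be the length and end-to-end resistance of the $j$th bead.

The renewal equation and Karamata's Tauberian theorem give $\Prob(T_1>t)\sim c\,t^{\beta-1}$. In particular $\E\min\{T_1,t\}\leq Ct^\beta$. By Markov's inequality we can therefore choose $c_0>0$ so that $n(t)=\lfloor c_0t^{1-\beta}\rfloor$ satisfies $\Prob(T_1+\dots+T_{n(t)}\leq t)\geq0.9$. Let $m(t)$ be the largest median of $W_1+\dots+W_{n(t)}$. Then
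\begin{equation}\label{barrier}
\Prob\big(T_1+\dots+T_{n(t)}\leq t\ \text{ and }\ W_1+\dots+W_{n(t)}\geq m(t)\big)\geq0.4.
\end{equation}
We show that a single large bead often has resistance comparable to that of a whole string of beads of the same length.

\begin{lma}\label{bead}
For all large integers $t$,
\[
\Prob\big(15t\leq T_1\leq18t\ \text{ and }\ W_1\geq m(t)/3\big)\geq c\,t^{\beta-1}.
\]
\end{lma}

\begin{proof}
For $t\leq a\leq16t$, the number of cut points in $[a,a+t]$ has mean at least $ct^{1-\beta}$ and second moment at most $Ct^{2-2\beta}$. So it is non-zero with probability bounded below.

Let $E$ be the event that $t/2<T_1\leq t$ and that each interval $I_j=[4jt,(4j+2)t]$, $1\leq j\leq4$, contains two cut points with resistance at least $m(t)$ between them. The renewal property and (\ref{barrier}) give $\Prob(E)\geq ct^{\beta-1}$.

To a configuration in $E$ add two edges $\{x,y\}$ and $\{x',y'\}$ with
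\[
x\in[0,t/2],\quad x'\in[7t,8t),\quad y\in[11t,12t),\quad y'\in[15t,16t).
\]
They can be recovered from the new configuration, being the only edges that pass over the whole of $I_1$ and of $I_3$ respectively. There are at least $t^2/2$ choices for each, each of probability at least $ct^{-2}$. So the new configurations have total probability at least $c\,\Prob(E)$.

In a new configuration the first bead ends between $y'$ and $18t$. Consider the function that rises harmonically from $0$ to $1$ between the two former cut points in $I_1$, falls to $0$ between those in $I_2$, rises to $1$ between those in $I_3$, and is constant on the remaining intervals. It does not vary along either new edge, so its energy is at most $3/m(t)$. Hence $W_1\geq m(t)/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Say that a bead has \emph{type} $k$ if it satisfies the event of Lemma \ref{bead} with $t=2^k$. The types are mutually exclusive. Fix $k_0$ and $k_1$ large. For $k_0\leq k\leq j-k_1$, the number of beads of type $k$ among the first $n(2^j)$ is binomial, with mean at least $c\,2^{(j-k)(1-\beta)}\geq40$. By Chebyshev's inequality it is at least half its mean with probability at least $0.9$.

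Give $k$ the weight $a_k=2^{-k(1-\beta)}m(2^k)>0$. By Markov's inequality, with probability at least $0.8$ the values of $k$ for which this happens carry at least half of the total weight. The definition of $m(2^j)$ therefore gives
\[
a_j\geq c\sum_{k=k_0}^{j-k_1}a_k.
\]
The partial sums $s_j=\sum_{k=k_0}^ja_k$ thus satisfy $s_j\geq(1+c)s_{j-k_1}$, so $a_j\geq c\,2^{\epsilon j}$ for some $\epsilon>0$. Finally, (\ref{barrier}) and the series law give $\E R_{[0,2^j]}\geq0.4\,m(2^j)$. Hence $\delta(\beta)\geq1-\beta+\epsilon$.
\end{proof}

\section{Examples}

The asymptotics in Theorems \ref{large} and \ref{small} do not depend on the precise form of the connection probabilities. Suppose that neighbours are always joined and that pairs at distance $k$ are joined independently with probability $p_k'$, where $k^2p_k'\to\beta$. Common choices are $p_k'=1-e^{-\beta/k^2}$ and $p_k'=\min\{1,\beta/k^2\}$.

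Given $0<\epsilon<\beta$, there is $k_0$ such that, for $k>k_0$, the number $p_k'$ lies between the probabilities of our model with parameters $\beta-\epsilon$ and $\beta+\epsilon$. The edges of length at most $k_0$ contribute at most $k_0^3$ times the nearest-neighbour energy of any function, so they change resistances by a bounded factor. By Rayleigh monotonicity, in the new model
\[
\delta(\beta+\epsilon)\leq\liminf_{n\to\infty}\frac{\log\E R_{[0,n]}}{\log n}\leq\limsup_{n\to\infty}\frac{\log\E R_{[0,n]}}{\log n}\leq\delta(\beta-\epsilon).
\]
Taking $\epsilon=1$ for large $\beta$ and $\epsilon=\beta^3$ for small $\beta$, we see that both the upper and the lower exponent obey Theorems \ref{large} and \ref{small}. The same is true if the edges are given arbitrary conductances bounded away from $0$ and $\infty$.

\end{document}
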